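\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\acc{\operatorname{Acc}}
\newcommand\vol{\operatorname{vol}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}
\newcommand\supp{\operatorname{Supp}}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\klt{\mathrm{klt}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\bC{\mathbb C}
\newcommand\bK{\mathbb K}
\newcommand\bP{\mathbb P}
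\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}

\begin{document}
\title[Accumulation points of volumes of log pairs]{On accumulation points of volumes of log pairs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14J29, 14J40}
\keywords{log canonical pairs, volume, accumulation points, standard coefficients}

\begin{abstract}
Alexeev and Liu characterized the accumulation points of volumes of log canonical surfaces with coefficients in a DCC set. We extend their characterization to complex pairs of every dimension, and we prove its analogue for klt pairs. The statement with ample $K_X+B$ uses the existence of log canonical models. A version with big $K_X+B$ is proved without it for klt pairs, and for log canonical pairs whenever $1$ lies in the closure of the coefficient set. We also show that the smallest accumulation point for surfaces with standard coefficients is $\frac1{7\cdot42^2}=\frac1{12348}$, and that exactly one non-klt stable surface pair with standard coefficients has this volume.
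\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a complex projective log canonical pair of dimension $d\ge2$. Its volume is
\[
\vol(K_X+B)=\limsup_{m\to\infty}\frac{h^0(X,\lfloor m(K_X+B)\rfloor)}{m^d/d!}.
\]
Given $\cC\subset(0,1]$, we write $\cS_d(\cC)$ for the class of such pairs with $K_X+B$ big and with the coefficients of $B$ in $\cC$. We put
\begin{align*}
\bK^d(\cC)&=\{\vol(K_X+B)\mid (X,B)\in\cS_d(\cC)\},\\
\bK^d_\klt(\cC)&=\{\vol(K_X+B)\mid (X,B)\in\cS_d(\cC)\text{ is klt}\}.
\end{align*}
The basic examples are $\cC_0=\emptyset$, $\cC_1=\{1\}$ and the standard coefficients $\cC_2=\{1-\frac1n\mid n\ge2\}\cup\{1\}$.

The descending chain condition (DCC) passes from $\cC$ to $\bK^d(\cC)$. This is due to Alexeev \cite{Ale94} for $d=2$ and to Hacon, McKernan and Xu \cite{HMX14} in general. For surfaces, Alexeev and Liu \cite[Theorem~1.1]{AL19} found a necessary and sufficient condition for a number to lie in the set $\acc(\bK^2(\cC))$ of accumulation points. In higher dimension, Filipazzi \cite[Theorem~1.2]{Fil20} proved that $\bK^d(\overline\cC\cup\{1\})$ is closed. So every accumulation point of $\bK^d(\cC)$ is a volume, but his theorem does not say which volumes are accumulation points. Accumulation points of infinite order were constructed in \cite{Sha25,LS26}.

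Our first result is a criterion in every dimension. Following \cite{AL19}, we say that $(X,B)$ has an \emph{accessible nklt center} if, on a log resolution $f\colon Y\to X$ with $K_Y+B_Y=f^*(K_X+B)$, a component of $B_Y$ with coefficient $1$ meets another component with positive coefficient. We will refer to the following statement.
\begin{itemize}
\item[$(\mathrm M_d)$] Every $d$-dimensional projective log canonical pair with big log canonical divisor has a log canonical model.
\end{itemize}
It is known for $d\le4$, and for all $d$ it follows from the recent preprint \cite{OAI26} on log abundance; see Remark~\ref{rmk:M}.

\begin{thm}\label{thm:main}
Let $d\ge2$, assume $(\mathrm M_d)$, and let $\cC\subset(0,1]$ be a DCC set. A real number $v$ belongs to $\acc(\bK^d(\cC))$ if and only if some $(X,B)\in\cS_d(\overline\cC\cup\{1\})$ has the following three properties.
\begin{enumerate}
\item[(i)] $K_X+B$ is ample, of volume $v$.
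\item[(ii)] Some divisor over $X$ has codiscrepancy in $\acc(\cC)$, or $(X,B)$ has an accessible nklt center.
\item[(iii)] If $1\notin\overline\cC$, then no component of $\lfloor B\rfloor$ is a variety of general type.
\end{enumerate}
\end{thm}

For $d=2$ this is the theorem of Alexeev and Liu over $\bC$. Their Corollary~1.5 extends at once.

\begin{cor}\label{cor:nklt}
Assume $(\mathrm M_d)$. If $\cC$ is a DCC set with $\acc(\cC)=\{1\}$, such as $\cC_2$, then $\acc(\bK^d(\cC))$ is the set of volumes of the non-klt pairs in $\cS_d(\cC\cup\{1\})$ with ample $K_X+B$.
\end{cor}

Most of Theorem~\ref{thm:main} does not depend on $(\mathrm M_d)$. In Section~\ref{sec:prelim} we define the \emph{asymptotic codiscrepancy} $\beta(E,X,B)$ of a divisor $E$ over $X$, in terms of poles of pluricanonical forms. It is the codiscrepancy of $E$ on the log canonical model whenever that model exists. Let us call $(X,B)\in\cS_d(\overline\cC\cup\{1\})$ a \emph{limit pair for $\cC$} if
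\begin{enumerate}
\item[(a)] $\beta(E,X,B)\in\acc(\cC)$ for some divisor $E$ over $X$, or
\item[(b)] $\beta(E,X,B)>0$ for infinitely many divisors $E$ over $X$.
\end{enumerate}

\begin{thm}\label{thm:big}
Let $d\ge2$ and let $\cC\subset(0,1]$ be a DCC set.
\begin{enumerate}
\item If $1\in\overline\cC$, then $\acc(\bK^d(\cC))$ is the set of volumes of the limit pairs for $\cC$.
\item If $1\in\acc(\cC)$, then the same holds for $\acc(\bK^d_\klt(\cC))$. Otherwise $\acc(\bK^d_\klt(\cC))$ is the set of volumes of those limit pairs all of whose lc places are uniruled.
\item If $1\notin\overline\cC$, then every point of $\acc(\bK^d(\cC))$ is the volume of a limit pair for which no component of $\lfloor B\rfloor$ is of general type. The converse holds if $(\mathrm M_d)$ does.
\end{enumerate}
\end{thm}

\begin{rmk}
The proof in \cite{AL19} uses intersection numbers of curves and removes the accessible centers one at a time. We compare spaces of pluricanonical forms instead. A theorem of Fulger, Koll\'ar and Lehmann \cite{FKL16} lets us read off $\beta$ from volumes, and so makes conditions (a) and (b) accessible to deformation arguments. The first step in the construction of the limit pair is Filipazzi's, and goes back to Hacon, McKernan and Xu. These tools need characteristic zero, whereas \cite{AL19} allows any characteristic.
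\end{rmk}

Our second result concerns the smallest accumulation point for surfaces. For $\cC_0$ it equals $\frac1{825}$, by J.~Liu and W.~Liu \cite{LL23}. For standard coefficients, the best bounds that we know of are those of \cite[Theorem~1.7]{AL19}:
\[
\frac1{7^2\cdot42^2}\le\min\acc(\bK^2(\cC_2))\le\frac1{42^2}.
\]
Neither of them is sharp.

\begin{thm}\label{thm:min}
Suppose that $(X,B)\in\cS_2(\cC_2)$ is not klt and that $K_X+B$ is ample. Then
\[
(K_X+B)^2\ge\frac1{7\cdot42^2}=\frac1{12348}.
\]
Equality holds if and only if $X\cong\bP(1,1,7)$ and, in suitable coordinates $w,x,z$,
\[
B=\tfrac67\{w=0\}+\tfrac12\{z=0\}+\tfrac23\{z=x^6(x+w)\}.
\]
Moreover, $\min\acc(\bK^2(\cC))=\min\acc(\bK^2_\klt(\cC))=\frac1{12348}$ whenever $\{\frac12,\frac23,\frac67\}\subset\cC\subset\cC_2$.
\end{thm}

Section~\ref{sec:constr} produces accumulation points from limit pairs, and Section~\ref{sec:limit} produces limit pairs from accumulation points. Theorem~\ref{thm:min} is proved in Section~\ref{sec:min}.

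\section{Preliminaries}\label{sec:prelim}

The ground field is $\bC$, and our terminology is that of \cite{KM98}. In a pair $(X,B)$, the variety $X$ is normal and projective, $B$ is an effective $\bR$-divisor, and $K_X+B$ is $\bR$-Cartier. Prime divisors over $X$ are identified with their valuations, so birational varieties have the same divisors over them. If $E$ lies on a resolution $f\colon Y\to X$ and $K_Y+B_Y=f^*(K_X+B)$, then the \emph{codiscrepancy} $b(E,X,B)$ is the coefficient of $E$ in $B_Y$. An \emph{lc place} of a log canonical (lc) pair is a divisor of codiscrepancy $1$. A variety is of general type if its resolutions are. Note that an accumulation point of a DCC set is the limit of a strictly increasing sequence in that set.

Let $R_m(X,B)\cong H^0(X,\lfloor m(K_X+B)\rfloor)$ be the space consisting of $0$ and the rational $m$-canonical forms $\omega$ with $\dv_X(\omega)+mB\ge0$. For such a form, and for $E$ on $Y$ as above,
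\begin{equation}\label{eq:ord}
\ord_E(\omega)+m\,b(E,X,B)=\operatorname{mult}_Ef^*\bigl(\dv_X(\omega)+mB\bigr)\ge0.
\end{equation}

For an lc pair $(X,B)$, let $M(E)$ be the coefficient of $E$ in $B$ if $E$ is a divisor on $X$, and let $M(E)=1$ if $E$ is exceptional over $X$. Since $b(E,X,B)\le M(E)$, we get
\begin{equation}\label{eq:M}
R_m(X,B)=\{\omega\mid \ord_E(\omega)\ge-mM(E)\text{ for all $E$ over $X$}\}.
\end{equation}
On a smooth projective variety $Y$ birational to $X$ we put $M_Y=\sum_{E\subset Y}M(E)E$. Then $R_m(X,B)\subset R_m(Y,M_Y)$, with equality if $Y\to X$ is a morphism.

\begin{defn}
Suppose that $K_X+B$ is big. The \emph{asymptotic codiscrepancy} of a divisor $E$ over $X$ is
\[
\beta(E,X,B)=\sup\Bigl\{-\frac{\ord_E(\omega)}m\Bigm| m\ge1,\ 0\ne\omega\in R_m(X,B)\Bigr\}.
\]
\end{defn}

By \eqref{eq:ord}, the difference $b(E,X,B)-\beta(E,X,B)$ is the asymptotic order of vanishing of $K_X+B$ along $E$. Hence $\beta\le b$, and $\beta=b$ if $K_X+B$ is ample. Passing to the log canonical model changes neither the spaces $R_m$ nor $\beta$.

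\begin{lem}\label{lem:FKL}
Let $Y$ be smooth and projective, and let $0\le\Gamma'\le\Gamma$ be $\bR$-divisors with $K_Y+\Gamma$ big. The following are equivalent.
\begin{enumerate}
\item $\vol(K_Y+\Gamma')=\vol(K_Y+\Gamma)$.
\item $R_m(Y,\Gamma')=R_m(Y,\Gamma)$ for all $m\ge1$.
\item $\beta(E,Y,\Gamma)\le\operatorname{mult}_E\Gamma'$ for every prime divisor $E\subset Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Conditions (2) and (3) are equivalent by definition, and they imply (1). By \cite[Theorem~A]{FKL16}, if $L$ is a big $\bR$-divisor, $F\ge0$ and $\vol(L-F)=\vol(L)$, then $h^0(\lfloor m(L-F)\rfloor)=h^0(\lfloor mL\rfloor)$ for all $m\ge1$. So (1) implies (2).
\end{proof}

\begin{lem}[{\cite[Corollary~2.31, Proposition~2.36]{KM98}}]\label{lem:snc}
Let $D$ be a reduced simple normal crossing (snc) divisor on a smooth projective variety $Y$.
\begin{enumerate}
\item If $D$ is smooth, then $b(E,Y,D)\le0$ for every $E$ exceptional over $Y$.
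\item If $a\in(0,1)\cap\bQ$, then $(Y,aD)$ has a log resolution on which the union of the divisors with $b(E,Y,aD)>0$ is smooth. In particular, only finitely many divisors over $Y$ have $b(E,Y,aD)>0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:accessible}
An lc pair $(X,B)$ has an accessible nklt center if and only if $b(E,X,B)>0$ for infinitely many $E$.
\end{lem}
\begin{proof}
Let $Y$ be any log resolution and let $\Delta$ be the positive part of $B_Y$. Suppose that a component $S$ of $\lfloor\Delta\rfloor$ meets another component, of coefficient $c>0$. Blowing up a component of the intersection gives a divisor of codiscrepancy $c$ which meets the strict transform of $S$, and this can be repeated indefinitely.

Otherwise $\lfloor\Delta\rfloor$ is smooth and disjoint from $\Delta-\lfloor\Delta\rfloor$. We have $b(E,X,B)\le b(E,Y,\Delta)$, and the right side is positive for only finitely many $E$: apply Lemma~\ref{lem:snc}(1) to the divisors with center in $\lfloor\Delta\rfloor$, and Lemma~\ref{lem:snc}(2) to the others.
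\end{proof}

\begin{lem}\label{lem:exc}
Let $(X,B)$ be lc and let $E$ be exceptional over $X$. Then $E$ is not of general type. If $E$ is not an lc place, then it is uniruled.
\end{lem}
\begin{proof}
Take a $\bQ$-factorial dlt blowup $f\colon Y\to X$; it extracts only lc places \cite[Theorem~10.4]{Fuj11}. The fibers of any resolution of the klt variety $Y$ are rationally chain connected \cite{HM07}. Hence $E$ is uniruled if it is exceptional over $Y$.

If $E$ lies on $Y$, then it is an lc place and it is normal. By adjunction, $K_E+\Diff_E(B_Y-E)$ is pulled back from $f(E)$. It is not big, because $\dim f(E)<\dim E$. As the different is effective, $E$ is not of general type.
\end{proof}

\begin{defn}
An \emph{snc family} $(\cZ,\cD)\to T$ consists of a projective morphism $\cZ\to T$ of smooth irreducible varieties and a reduced snc divisor $\cD$, such that $\cZ$ and all strata of $\cD$ are smooth over $T$ with irreducible fibers. The fiber over a closed point $t$ is denoted by $(Z_t,D_t)$. A \emph{boundary} on the family is an $\bR$-divisor $\Gamma$ with $0\le\Gamma\le\cD$.
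\end{defn}

\begin{thm}[Hacon--McKernan--Xu]\label{thm:HMX}
Let $\cC\subset(0,1]$ be a DCC set.
\begin{enumerate}
\item The set $\bK^d(\cC)$ satisfies the DCC.
\item There is a rational $\lambda\in(0,1)$ such that $K_X+\lambda B$ is big for all log smooth $(X,B)\in\cS_d(\cC)$.
\item Let $(X_i,B_i)\in\cS_d(\cC)$ have bounded volumes. After passing to a subsequence, there are an snc family $(\cZ,\cD)\to T$, points $t_i\in T$ and birational maps $Z_{t_i}\dashrightarrow X_i$, such that $D_{t_i}$ contains the strict transform of $B_i$ and all divisors on $Z_{t_i}$ exceptional over $X_i$.
\item If $\Gamma$ is a boundary on an snc family, then $\vol(K_{Z_t}+\Gamma_t)$ does not depend on~$t$.
\end{enumerate}
\end{thm}
\begin{proof}[References]
Part (1) is in \cite[Theorem~1.3]{HMX14}, which also gives a fixed $m$ such that $|\lfloor m(K_X+B)\rfloor|$ is birational. In the log smooth case $K_X+(2d+1)m(K_X+B)$ then defines a birational map too \cite[Lemma~2.3.4]{HMX13}. This gives (2), and also log birational boundedness by \cite[Theorem~3.1]{HMX13}. The bounding family is made into an snc family by stratifying, resolving and taking a finite cover of the base, as in the proof of \cite[Theorem~1.9]{HMX13}. Part (4) is \cite[Theorem~1.8]{HMX13}, extended to real coefficients by continuity of the volume. See also \cite[Section~3]{Fil20}.
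\end{proof}

\begin{rmk}\label{rmk:M}
We explain the status of $(\mathrm M_d)$. For $d\le4$, an lc pair with big $K_X+B$ has a log minimal model \cite{Bir10}, and a big and nef log canonical $\bQ$-divisor is semiample \cite{Fuj10}. For arbitrary $d$, \cite[Theorem~11.1]{OAI26} states that every projective lc pair with rational boundary and pseudo-effective $K_X+B$ has a good log minimal model. This includes nonvanishing for smooth varieties, which gives log minimal models for real boundaries by \cite{Has18}. In both cases semiampleness extends to real boundaries, since on a log minimal model $K_X+B$ is a convex combination of nearby nef log canonical $\bQ$-divisors \cite[Proposition~3.2]{Bir11}.
\end{rmk}

\section{Construction of accumulation points}\label{sec:constr}

Fix a DCC set $\cC\subset(0,1]$. We first approximate a limit pair by pairs whose boundary components are pairwise disjoint. Adjunction then lets us contract the components whose coefficient is not allowed.

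\subsection{Approximation by pairs with smooth boundary}

\begin{thm}\label{thm:approx}
Let $(X,B)$ be a limit pair for $\cC$ of volume $v$, and let $0<\epsilon<v$. There are a resolution $W\to X$ and an $\bR$-divisor $\Gamma$ on $W$ with smooth support such that
\begin{enumerate}
\item $v-\epsilon<\vol(K_W+\Gamma)<v$;
\item the coefficients of $\Gamma$ lie in $\cC\cup\{1\}$, and $\lfloor\Gamma\rfloor=0$ if $1\in\acc(\cC)$;
\item each component of $\lfloor\Gamma\rfloor$ is exceptional over $X$ or is the strict transform of a component of $\lfloor B\rfloor$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\beta(E)=\beta(E,X,B)$. If condition (a) holds, choose $E_0$ with $\beta(E_0)\in\acc(\cC)$ and a log resolution $Y$ of $(X,B)$ on which $E_0$ is a divisor. Let $\Delta$ be obtained from $M_Y$ by replacing the coefficient of $E_0$ with $\beta(E_0)\le M(E_0)$. If (a) fails, take any log resolution $Y$ and put $\Delta=M_Y$. In both cases $R_m(Y,\Delta)=R_m(X,B)$ for all $m$, the coefficients of $\Delta$ lie in $\overline\cC\cup\{1\}$, and $D=\supp\Delta$ is snc.

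By continuity, there is a rational $a\in(0,1)$ with $\vol(K_Y+a\Delta)>v-\epsilon$. Let $g\colon W\to Y$ be the resolution of Lemma~\ref{lem:snc}(2), and let $D^+$ be the smooth union of the divisors $F\subset W$ with $b(F,Y,aD)>0$. It contains the strict transform of $D$. For a component $F$ of $D^+$, let $\mu(F)=1$ if $F$ is $g$-exceptional, and let $\mu(F)$ be the coefficient of $F$ in $\Delta$ otherwise. Choose
\[
\gamma(F)\in\cC\cap[a\mu(F),\mu(F))\quad\text{if }\mu(F)\in\acc(\cC),
\]
and put $\gamma(F)=\mu(F)$ otherwise. The divisor $\Gamma=\sum_{F\subset D^+}\gamma(F)F$ satisfies (2). It satisfies (3) because $\Gamma\le M_W$.

We claim that $b(F,Y,a\Delta)\le\operatorname{mult}_F\Gamma$ for every prime divisor $F\subset W$. If $F\not\subset D^+$, the left side is at most $b(F,Y,aD)\le0$. If $F\subset D^+$ is not $g$-exceptional, the left side is $a\mu(F)$. If $F\subset D^+$ is $g$-exceptional, it is at most
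\[
b(F,Y,aD)=a\,b(F,Y,D)+(1-a)\,b(F,Y,0)\le a=a\mu(F).
\]
This proves the claim. By \eqref{eq:ord} we get $R_m(Y,a\Delta)\subset R_m(W,\Gamma)$, and therefore
\[
v-\epsilon<\vol(K_W+\Gamma)\le\vol(K_W+M_W)=v.
\]

Suppose that $\vol(K_W+\Gamma)=v$. Then $R_m(W,\Gamma)=R_m(X,B)$ for all $m$ by Lemma~\ref{lem:FKL}, so $\beta(E)\le b(E,W,\Gamma)$ for all $E$. In case (a) this is false for $E_0$, since $\gamma(E_0)<\mu(E_0)=\beta(E_0)$. In case (b) it is false as well: by Lemma~\ref{lem:snc}(1), only the components of $\Gamma$ have $b(E,W,\Gamma)>0$. This proves (1).
\end{proof}

\subsection{Contracting the reduced components}

\begin{prop}\label{prop:contract}
Let $(W,\Gamma)\in\cS_d(\cC\cup\{1\})$, with $W$ and $\supp\Gamma$ smooth.
\begin{enumerate}
\item If no component of $\lfloor\Gamma\rfloor$ is of general type and $(\mathrm M_d)$ holds, then $\vol(K_W+\Gamma)\in\bK^d(\cC)$.
\item If every component of $\lfloor\Gamma\rfloor$ is uniruled, then $\vol(K_W+\Gamma)\in\bK^d_\klt(\cC)$.
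\end{enumerate}
\end{prop}
\begin{proof}
We start with an observation. Let $(X',B')$ be the log canonical model of a pair $(W,\Theta)$, and let $S\subset W$ be a smooth prime divisor which is not contracted on $X'$. Then $(K_W+\Theta)|_S$ is big. Indeed, on a common resolution with maps $p$ to $W$ and $q$ to $X'$, we have $p^*(K_W+\Theta)=q^*(K_{X'}+B')+N$ with $N$ effective and $q$-exceptional. On the strict transform of $S$, the first summand is big and the second is effective.

Now let $S$ be a component of $\lfloor\Gamma\rfloor$. It is disjoint from $\Gamma-S$, so $(K_W+\Gamma)|_S=K_S$. In case (1) this is not big. Hence all of $\lfloor\Gamma\rfloor$ is contracted on the log canonical model, which therefore belongs to $\cS_d(\cC)$.

In case (2), $K_S$ is not pseudo-effective. Choose $t\in(0,1)$ such that $K_S-\tau S|_S$ is not pseudo-effective for any $\tau\in[0,t]$ and any component $S$ of $\lfloor\Gamma\rfloor$. Let $0\ne\omega\in R_m(W,\Gamma)$, and let $\tau\ge0$ be the coefficient of $S$ in $G=\frac1m\dv_W(\omega)+\Gamma$. Then $(G-\tau S)|_S$ is effective and numerically equivalent to $K_S-\tau S|_S$, so $\tau>t$. Thus $\Theta=\Gamma-t\lfloor\Gamma\rfloor$ satisfies $R_m(W,\Theta)=R_m(W,\Gamma)$ for all $m$.

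The pair $(W,\Theta)$ is klt, so it has a klt log canonical model by \cite[Theorem~1.2]{BCHM10}. Every component $S$ of $\lfloor\Gamma\rfloor$ is contracted on it, because $(K_W+\Theta)|_S=K_S-tS|_S$ is not big. Hence this model has coefficients in $\cC$.
\end{proof}

\subsection{From limit pairs to accumulation points}

\begin{proof}[Proof of Theorem~\ref{thm:big}: sufficiency]
Let $(X,B)$ be a limit pair, and take $(W,\Gamma)$ from Theorem~\ref{thm:approx}. As $\epsilon$ is arbitrary, it is enough to show that $\vol(K_W+\Gamma)$ belongs to the relevant set of volumes.

If $1\in\cC$, then $(W,\Gamma)\in\cS_d(\cC)$. If $1\in\acc(\cC)$, then $(W,\Gamma)$ is a klt pair in $\cS_d(\cC)$. This settles (1) and the first half of (2).

If all lc places of $(X,B)$ are uniruled, then so are all components of $\lfloor\Gamma\rfloor$, by Theorem~\ref{thm:approx}(3) and Lemma~\ref{lem:exc}. Proposition~\ref{prop:contract}(2) then gives the second half of~(2). In the same way, if no component of $\lfloor B\rfloor$ is of general type, then no component of $\lfloor\Gamma\rfloor$ is, and Proposition~\ref{prop:contract}(1) gives the converse in (3).
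\end{proof}

\section{The limit pair}\label{sec:limit}

A \emph{toroidal model} of an snc family $(\cZ,\cD)\to T$ is a composition $\cZ'\to\cZ$ of blowups of strata of $\cD$ and of its successive reduced preimages. With the reduced preimage $\cD'$ of $\cD$, it is again an snc family, and $K_{\cZ'}+\cD'$ is the pullback of $K_\cZ+\cD$. For a boundary $\Gamma$ on an snc family we write $V(\Gamma)$ for the number $\vol(K_{Z_t}+\Gamma_t)$ of Theorem~\ref{thm:HMX}(4).

\begin{lem}\label{lem:uniform}
Let $\Gamma$ be a boundary on an snc family $(\cZ,\cD)\to T$. Put either $h_t(E)=b(E,Z_t,\Gamma_t)$ or, if $V(\Gamma)>0$, $h_t(E)=\beta(E,Z_t,\Gamma_t)$. Suppose that for one point $o\in T$, only finitely many divisors $E$ over $Z_o$ have $h_o(E)>0$. Then there is a toroidal model $(\cZ',\cD')$ such that, for every $t\in T$, every $E$ with $h_t(E)>0$ is a component of $D'_t$.
\end{lem}
\begin{proof}
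If $h_t(E)>0$, then the integer $b(E,Z_t,D_t)$ is positive, so $E$ is an lc place of $(Z_t,D_t)$. Its center on the fiber of any toroidal model is then a stratum, and hence the fiber of a stratum of that model. Repeatedly blowing up the center extracts $E$ \cite[Lemma~2.45]{KM98}. So any toroidal model is dominated by one on whose fiber $E$ is a boundary component.

Next, let $(\cZ'',\cD'')$ be a toroidal model and let $\cE$ be a component of $\cD''$. We claim that the condition $h_t(\cE_t)>0$ does not depend on $t$. For $h=b$ this is clear, since $h_t(\cE_t)=b(\cE,\cZ,\Gamma)$. For $h=\beta$, let $\Theta$ be the strict transform of $\Gamma$ plus the reduced exceptional divisor, and let $\Theta^0$ be $\Theta$ with the component $\cE$ deleted. We have $R_m(Z''_t,\Theta_t)=R_m(Z_t,\Gamma_t)$. By Lemma~\ref{lem:FKL}, $h_t(\cE_t)>0$ if and only if $V(\Theta^0)<V(\Theta)$, which proves the claim.

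Choose $\cZ'$ so that all $E$ with $h_o(E)>0$ are components of $D'_o$. Suppose that $h_t(E)>0$ and that $E$ is not a component of $D'_t$. Then $E=\cE_t$ for a boundary component $\cE$ of a higher toroidal model, and $\cE$ is exceptional over $\cZ'$. So $\cE_o$ is exceptional over $Z'_o$, while $h_o(\cE_o)>0$ by the claim. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}: necessity]
Let $v$ be an accumulation point of $\bK^d(\cC)$ or of $\bK^d_\klt(\cC)$. By the DCC, it is the limit of the strictly increasing volumes $v_i$ of pairs $(X_i,B_i)\in\cS_d(\cC)$, which we take to be klt in the second case. Let $M_i$ be the function $M$ of $(X_i,B_i)$. Take an snc family $(\cZ^0,\cD^0)\to T$ and points $t_i$ as in Theorem~\ref{thm:HMX}(3).

On any toroidal model $(\cZ,\cD)$ of this family, the divisor $(M_i)_{Z_{t_i}}$ is supported on $D_{t_i}$. So it is the restriction of a unique boundary on $(\cZ,\cD)$, which we call the \emph{$i$-th trace}. Its nonzero coefficients lie in $\cC\cup\{1\}$. By the DCC, after passing to a subsequence, the coefficients of each component of $\cD$ in the traces are either constant or strictly increasing. The traces then converge to a boundary with nonzero coefficients in $\overline\cC\cup\{1\}$.

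The first claim and its proof follow \cite[Proposition~3.1]{Fil20}.

\medskip\noindent\textbf{Claim 1.} There is a toroidal model $(\cZ,\cD)$ whose traces $\Gamma_i$ satisfy $v_i\le V(\Gamma_i)\le v$.

\begin{proof}[Proof of the claim]
Apply Theorem~\ref{thm:HMX}(1) and (2) to $\cC\cup\{1\}$. We obtain $\lambda$, and a rational $\theta\in(0,1)$ such that $\bK^d(\cC\cup\{1\})$ does not meet the interval $(v,(1-\theta)^{-d}v]$. Put $a=1-\theta+\theta\lambda$. By Lemmas~\ref{lem:snc}(2) and~\ref{lem:uniform}, there is a toroidal model $(\cZ,\cD)$ such that $b(E,Z^0_t,aD^0_t)\le0$ for all $t$ and all $E$ exceptional over $Z_t$.

We work on the fiber over $t=t_i$. A form in $R_m(Z_t,a\Gamma_{i,t})$ lies in $R_m(Z_t^0,aD_t^0)$, so it has no pole along any divisor exceptional over $Z_t$. By \eqref{eq:M},
\[
R_m(Z_t,a\Gamma_{i,t})\subset R_m(X_i,B_i)\subset R_m(Z_t,\Gamma_{i,t}).
\]
Thus $V(a\Gamma_i)\le v_i\le V(\Gamma_i)$, and in particular $V(\Gamma_i)\in\bK^d(\cC\cup\{1\})$. The last summand in
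\[
K_{Z_t}+a\Gamma_{i,t}=(1-\theta)(K_{Z_t}+\Gamma_{i,t})+\theta(K_{Z_t}+\lambda\Gamma_{i,t})
\]
is big, so $(1-\theta)^dV(\Gamma_i)\le V(a\Gamma_i)<v$. By the choice of $\theta$, we get $V(\Gamma_i)\le v$.
\end{proof}

Pass to a subsequence as above, and let $\Gamma=\lim\Gamma_i$. Then $\Gamma_i\le\Gamma$ and $V(\Gamma)=v$. Put $o=t_1$. The point $o$ and the pair $(X_1,B_1)$ are kept fixed when we pass to further subsequences.

\medskip\noindent\textbf{Claim 2.} There is a limit pair $(X,B)$ of volume $v$ with a birational morphism $X\to Z_o$ which pushes $B$ forward to $\Gamma_o$.

\begin{proof}[Proof of the claim]
If $(Z_o,\Gamma_o)$ satisfies condition (b), we take this pair. Otherwise Lemma~\ref{lem:uniform} gives a toroidal model $(\cZ',\cD')$ of $(\cZ,\cD)$ such that $\beta(E,Z_t,\Gamma_t)\le0$ for all $t$ and all $E$ exceptional over $Z'_t$. Let $\Gamma'_i$ be the traces on it; they push forward to the $\Gamma_i$.

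For $t=t_i$, a form in $R_m(Z'_t,\Gamma'_{i,t})$ lies in $R_m(Z_t,\Gamma_t)$. So it has no pole along any divisor exceptional over $Z'_t$. By \eqref{eq:M} we conclude that $R_m(Z'_t,\Gamma'_{i,t})=R_m(X_i,B_i)$, and hence
\[
V(\Gamma'_i)=v_i\quad\text{for all }i.
\]
Pass to a subsequence along which $\Gamma'_i$ increases to a limit $\Gamma'$, and put $(X,B)=(Z'_o,\Gamma'_o)$. This pair has volume $v$.

Since $v_i<v$, Lemma~\ref{lem:FKL} gives for each $i$ a component $E$ of $B$ with
\[
\operatorname{mult}_E\Gamma'_{i,o}<\beta(E,X,B)\le\operatorname{mult}_EB.
\]
One $E$ serves for infinitely many $i$. The left side lies in $\cC\cup\{0,1\}$ and converges to the right side. Therefore $\beta(E,X,B)\in\acc(\cC)$, which is condition (a).
\end{proof}

This proves (1) and the first half of (2). In the remaining cases $1\notin\acc(\cC)$. Then each component $S$ of $\lfloor\Gamma_o\rfloor$ has the constant coefficient $1$ in the divisors $\Gamma_{i,o}$, so $M_1(S)=1$. On the other hand $\lfloor B_1\rfloor=0$: in (2) because $(X_1,B_1)$ is klt, and in (3) because $1\notin\cC$. Hence $S$ is exceptional over $X_1$. By Lemma~\ref{lem:exc}, $S$ is not of general type, and in case (2) it is uniruled. Any other lc place of $(X,B)$ is exceptional over the smooth variety $Z_o$, and so is uniruled. Thus $(X,B)$ has the required properties.
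\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:nklt}]
If $K_X+B$ is ample, then $\beta=b$. By Lemma~\ref{lem:accessible}, property (ii) then says exactly that $(X,B)$ is a limit pair. The log canonical model of a limit pair is a limit pair of the same volume, and its boundary is the pushforward of the original one. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:big}(1) and~(3).

If $\acc(\cC)=\{1\}$, then (iii) is vacuous and (ii) says that $(X,B)$ is not klt. This is the corollary.
\end{proof}

\section{The smallest accumulation point of \texorpdfstring{$\bK^2(\cC_2)$}{K2(C2)}}\label{sec:min}

By Corollary~\ref{cor:nklt}, we have to find the smallest volume of a non-klt surface in $\cS_2(\cC_2)$ with ample $K_X+B$. We begin with the example.

\begin{ex}\label{ex:min}
Let $X=\bP(1,1,7)$ with coordinates $w,x,z$, and let $\varphi(x,w)$ be a form of degree $7$ with $\varphi(1,0)\ne0$. Put
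\[
B_\varphi=\tfrac67\{w=0\}+\tfrac12\{z=0\}+\tfrac23\{z=\varphi\}.
\]
The degree of $K_X+B_\varphi$ is $-9+\frac67+\frac72+\frac{14}3=\frac1{42}$, and $\cO_X(1)^2=\frac17$. So $K_X+B_\varphi$ is ample, of volume $\frac1{7\cdot42^2}$.

Only the curve $\{w=0\}$ passes through the vertex of $X$, and the pair is toric and klt there. The complement of the vertex is the total space of $\cO_{\bP^1}(7)$. In it, $\{w=0\}$ is a fiber, and the other two curves are sections which do not meet on this fiber. Over a root of $\varphi$ of multiplicity $r$, the sections have contact of order $r$. There, $r$ blowups give a log resolution, with codiscrepancies $\frac16,\frac26,\dots,\frac r6$.

Hence $(X,B_\varphi)$ is lc but not klt if and only if $\varphi$ has a root of multiplicity exactly~$6$. A linear change of coordinates preserving $\{w=0\}$ and $\{z=0\}$ then gives $\varphi=x^6(x+w)$. In this case the nklt center is accessible, and the only lc place is a rational curve.
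\end{ex}

For the lower bound we need two known facts.

\begin{thm}\label{thm:known}
Let $(X,B)\in\cS_2(\cC_2)$ be non-klt, with ample $K_X+B$.
\begin{enumerate}
\item \textup{(Koll\'ar \cite{Kol94}; see \cite[Theorem~5.2]{AL19})} If $\lfloor B\rfloor\ne0$, then $(K_X+B)^2\ge\frac1{42^2}$.
\item \textup{(\cite[Proposition~5.4, Lemma~5.7]{AL19})} If $\lfloor B\rfloor=0$, then $R_m(X,B)\ne0$ for some $m\in\{2,3,4,6\}$.
\end{enumerate}
\end{thm}

Alexeev and Liu add the zero divisor of a form in $R_m(X,B)$ to the boundary and apply (1) to the resulting pair \cite[Theorem~5.3]{AL19}. This gives $(K_X+B)^2\ge1/(42^2(m+1)^2)$. We use essentially the same auxiliary pair, but we estimate its degree on the zero divisor rather than its volume.

\begin{thm}\label{thm:section}
Let $(X,B)\in\cS_2(\cC_2)$, with $L=K_X+B$ ample. If $0\ne\omega\in R_m(X,B)$ for some $m\ge1$, then
\[
L^2\ge\frac1{42\,m(m+1)^2}.
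\]
If equality holds, then there is an irreducible curve $S\subset X$ such that
\[
\dv_X(\omega)+mB=\tfrac1{m+1}S,\qquad B=\tfrac m{m+1}S+B'\ \text{ with }S\not\subset\supp B',
\]
the pair $(X,S+B')$ is lc, and $(K_X+S+B')\cdot S=\frac1{42}$.
\end{thm}
\begin{proof}
Let $D=\dv_X(\omega)+mB\sim_\bQ mL$, and let $f\colon Y\to X$ be a log resolution of $(X,B+D)$. For a curve $E\subset Y$, put $\nu(E)=\operatorname{mult}_Ef^*D\ge0$ and $A(E)=1-b(E,X,B)\ge0$. By \eqref{eq:ord},
\begin{equation}\label{eq:int}
\nu(E)+mA(E)=\ord_E(\omega)+m\in\bZ.
\end{equation}
Let $G=\supp f^*D$, and let $\Gamma=\sum\gamma(E)E$ be obtained from $M_Y$ by raising the coefficients of the components of $G$ to $1$. Then $(Y,\Gamma)\in\cS_2(\cC_2)$. Let $g\colon Y\to Z$ be the morphism to its log canonical model. We have
\[
K_Y+\Gamma=P+N,\qquad P=g^*(K_Z+g_*\Gamma),
\]
where $P$ is big and nef, and $N$ is effective and $g$-exceptional. Consider
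\begin{equation}\label{eq:Q}
Q=f^*(L+D)-P=N+\sum_E\bigl(1-A(E)+\nu(E)-\gamma(E)\bigr)E.
\end{equation}

We claim that $Q\ge0$. Let $E$ be a curve which is not $f$-exceptional. If $E\not\subset G$, its coefficient in the last sum is $0$. If $E\subset G$, the coefficient is $\nu(E)-A(E)$. Here either $A(E)=0$, or $A(E)=\frac1n$ for an integer $n\ge1$, and in the latter case $\nu(E)$ is a positive element of $\frac1n\bZ$ by \eqref{eq:int}. So $f_*Q\ge0$. Since $-Q$ is $f$-nef, the claim follows from the negativity lemma \cite[Lemma~3.39]{KM98}.

Let $S$ be a component of $G$ which is not contracted by $g$. One exists because $P\cdot f^*D=mP\cdot f^*L>0$. Its coefficient in $Q$ is $\nu(S)-A(S)$, so $\nu(S)\ge A(S)$. As $\nu(S)>0$, \eqref{eq:int} gives
\begin{equation}\label{eq:nu}
(m+1)\nu(S)\ge\nu(S)+mA(S)\ge1.
\end{equation}
By adjunction on $Z$, the positive number $P\cdot S$ is the degree of $K_S+\Diff$, where the different has standard coefficients \cite{Sho92}. Hence $P\cdot S\ge\frac1{42}$. We conclude that
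\begin{align*}
m(m+1)L^2&=m(P+Q)\cdot f^*L\\
&\ge P\cdot f^*D=\sum_{E\subset G}\nu(E)\,P\cdot E\ge\frac1{42(m+1)}.
\end{align*}

Suppose that equality holds. Then $Q\cdot f^*L=0$, so $Q$ is $f$-exceptional. Moreover, $S$ is the only component of $G$ not contracted by $g$, we have $P\cdot S=\frac1{42}$, and $\nu(S)=A(S)=\frac1{m+1}$ by \eqref{eq:nu}. In particular $S$ is not a component of $Q$. By \eqref{eq:Q}, every component of $Q$ lies in $N$ or in $G$, because $1-A(E)\le\gamma(E)$ for all $E$. Hence $P\cdot Q=0$, and so $Q^2=0$. Being exceptional, $Q$ is zero.

Thus $P=f^*(L+D)$ with $L+D$ ample. It follows that $Z=X$ and $g_*\Gamma=B+D$. The curve $S$ therefore lies on $X$ and is the only component of $D$, and all the assertions follow.
\end{proof}

We identify the extremal surface by computing its log canonical ring. It turns out to be a hypersurface ring, as for the extremal surfaces in \cite{LL23,LS26}.

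\begin{prop}\label{prop:unique}
Let $(X,B)\in\cS_2(\cC_2)$, with $\lfloor B\rfloor=0$ and $L=K_X+B$ ample. If $R_6(X,B)\ne0$ and $L^2=\frac1{12348}$, then $(X,B)\cong(\bP(1,1,7),B_\varphi)$ for some $\varphi$ as in Example~\ref{ex:min}.
\end{prop}
\begin{proof}
Put $R=\bigoplus_{k\ge0}R_k(X,B)$. For a nonzero rational $k$-canonical form $s$, write $D_s=\dv_X(s)+kB$. Fix $0\ne y\in R_6$. By Theorem~\ref{thm:section}, $D_y=\frac17S$ and $B=\frac67S+B'$, and $L^+=K_X+S+B'=L+D_y$ has degree $\frac1{42}$ on $S$. So the normalization of $S$ is $\bP^1$, with different $\Delta=\frac12p_1+\frac23p_2+\frac67p_3$. By inversion of adjunction, $(X,S+B')$ is plt near $S$, and $S$ is smooth.

A plt surface germ $(X,S+B')$ with standard coefficients is analytically the quotient of $(\bC^2,\text{an axis})$ by a finite diagonal group acting faithfully on that axis, with branch divisor $B'$. Taking invariants in the residue sequence on $\bC^2$ gives exact sequences
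\[
0\to\cO_X(\lfloor jL^+\rfloor-S)\to\cO_X(\lfloor jL^+\rfloor)\to\cO_S(\lfloor j(K_S+\Delta)\rfloor)\to0.
\]
The divisor $6L-D_y$ is principal, and $B$ has coefficients of the form $1-\frac1n$. Hence
\[
\lfloor jL^+\rfloor-S=\lfloor jL+(j-1)D_y\rfloor\sim\lfloor(7j-6)L\rfloor=K_X+\lceil(7j-7)L\rceil.
\]
On a normal projective surface, $H^1(X,K_X+\lceil H\rceil)=0$ for every big and nef $\bQ$-divisor $H$ \cite[Theorem~5.1]{Sak84}. So the residue map is surjective on global sections for $j\ge2$. It is also surjective for $j=0$, and for $j=1$ its target is zero.

Division by $y^j$ identifies $R_{7j}$ with $H^0(X,\lfloor jL^+\rfloor)$. For $0\ne s\in R_k$, the coefficient of $S$ in $D_s$ is congruent to $\frac{6k}7$ modulo $\bZ$, and $s\in yR$ if and only if this coefficient is positive. Therefore $R_k\subset yR$ when $7\nmid k$, and taking the residue of $s/y^j$ for $s\in R_{7j}$ gives a ring isomorphism
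\[
R/yR\cong\bigoplus_{j\ge0}H^0\bigl(S,\lfloor j(K_S+\Delta)\rfloor\bigr).
\]
The right side is the classical ring $\bC[x,\xi,\eta]/(\eta^2+\xi^3+x^7)$ of the $(2,3,7)$ triangle group, with generators in degrees $j=6,14,21$.

Thus the three-dimensional domain $R$ is generated by $y$ and by lifts $x,\xi,\eta$ of degrees $42,98,147$. There is a single relation. It has degree $294$ and reduces to $\eta^2+\xi^3+x^7$ modulo $y$. A monomial in $y,x,\xi,\eta$ has degree divisible by $42$ only if it is a monomial in $y^7,x,\xi^3,\eta^2$, as one sees modulo $7$, $3$ and $2$. So the relation is
\[
\eta^2+\xi^3+\varphi(x,y^7)=0,
\]
where $\varphi$ is a form of degree $7$ with $\varphi(1,0)=1$. Put $w=y^7$ and $z=-\eta^2$. Then $\bigoplus_kR_{42k}=\bC[w,x,z]$, and $X\cong\bP(1,1,7)$.

For homogeneous $s\in\bC[w,x,z]$, the divisor $D_s$ is the usual divisor of zeros on $\bP(1,1,7)$. Indeed, their difference is $\deg s$ times a fixed $\bQ$-divisor, and in sufficiently divisible degree neither linear system has a fixed component. Hence $D_\eta=\frac12\{z=0\}$, $D_\xi=\frac13\{z=\varphi\}$, $D_x=\{x=0\}$ and $D_y=\frac17\{w=0\}$. The rational form $\eta/(\xi xy)$ has degree $1$, so $B$ differs from $D_\eta-D_\xi-D_x-D_y$ by an integral divisor. Since $\lfloor B\rfloor=0$, this gives $B=B_\varphi$.
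\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
If $\lfloor B\rfloor\ne0$, the inequality is strict by Theorem~\ref{thm:known}(1). Otherwise Theorems~\ref{thm:known}(2) and~\ref{thm:section} give
\[
(K_X+B)^2\ge\frac1{42\cdot6\cdot7^2}=\frac1{12348},
\]
and equality forces $R_6(X,B)\ne0$. The description of the equality case follows from Proposition~\ref{prop:unique} and Example~\ref{ex:min}.

By Corollary~\ref{cor:nklt}, no accumulation point of $\bK^2(\cC_2)$ is smaller than $\frac1{12348}$. The extremal surface is a limit pair for $\{\frac12,\frac23,\frac67\}$ by Lemma~\ref{lem:accessible}, and its lc place is rational. So $\frac1{12348}\in\acc(\bK^2_\klt(\{\frac12,\frac23,\frac67\}))$ by Theorem~\ref{thm:big}(2). The last assertion follows.
\end{proof}

\begin{rmk}
Example~\ref{ex:min} has an analogue in every dimension $d\ge2$. Let $s_0=2$, $s_{i+1}=s_i^2-s_i+1$ be Sylvester's sequence, and put $s=s_d$. On $X=\bP(1,1,s,\dots,s)$, with coordinates $w,x,z_1,\dots,z_{d-1}$, set $z_0=x^{s-1}(x+w)-\sum_{i\ge1}z_i$ and
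\[
B=\Bigl(1-\frac1s\Bigr)\{w=0\}+\sum_{i=0}^{d-1}\Bigl(1-\frac1{s_i}\Bigr)\{z_i=0\}.
\]
Since $\sum_{i<d}\frac1{s_i}+\frac1{s-1}=1$, the divisor $K_X+B$ has degree $\frac1{s(s-1)}$. The cone over $(X,B)$ is a finite quotient of the hypersurface $\sum u_i^{s_i}=x^{s-1}(x+y^s)$. Away from the origin, this hypersurface is singular only along the $y$-axis. The transversal singularity there is $\sum u_i^{s_i}=x^{s-1}$, which is lc but not klt by the same identity. Theorem~\ref{thm:big}(1) now gives
\[
\min\acc(\bK^d(\cC_2))\le\frac1{s_d^{2d-1}(s_d-1)^d}.
\]
For $d=2$ this is an equality by Theorem~\ref{thm:min}. We do not know whether it is one for $d\ge3$.
\end{rmk}

\end{document}
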